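# The Rate-Distortion Risk via a Single Change of Measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that data is compressed by a code that nearly attains its rate-distortion (RD) function, and that a latent signal is then estimated from the decoder's output. Kipnis, Rini and Goldsmith showed, for discrete memoryless data and for Gaussian data, that the resulting risk can be computed asymptotically as if the output had been drawn from the RD-achieving distribution. Their proof combines an identity of Kostina and Verdú with the transportation-cost inequalities of Marton and Talagrand. We give a short, self-contained proof that uses none of these results and no optimal transport. A convexity argument yields one change-of-measure inequality, and each theorem then follows from an elementary exponential moment. The proof also needs fewer assumptions, and in the discrete case it extends the converse from Lipschitz estimators to all estimators. In the Gaussian case, passing from root risks to risks requires a boundedness condition that the original statement omits. We show by example that this condition cannot simply be dropped.

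**Index Terms:** Source coding; compress-and-estimate; rate-distortion risk; information projection; change of measure.

## I. Introduction

Data is often compressed before anyone has decided what will be inferred from it. The compressor can then only aim at reproducing the data, and the statistician must work with whatever the decoder returns. This *compress-and-estimate* (CE) scenario is described by the chain

$$
\theta\ \longrightarrow\ Y^n\ \xrightarrow{\ \text{lossy code}\ }\ Z^n\ \longrightarrow\ \hat\theta=\phi(Z^n),
$$

where $\theta$ is the signal, $Y^n$ is the data and $\phi$ is an estimator.

The risk of $\phi$ depends on the code and is hard to evaluate. Replacing the code by the channel $Y^n\to Z^{*n}$ that attains the RD function gives a more tractable quantity, the *RD risk*. The main results of Kipnis, Rini and Goldsmith [1, Secs. IV and V] say that the two risks agree asymptotically for good codes whose output distribution is close to that of $Z^{*n}$. This paper gives a simpler proof of these results.

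### Transport vs. Change of Measure

The proof in [1] has three stages. It bounds the relative entropy between the code and the RD-achieving channel by means of [2]. It converts this bound into a coupling under which $Z^n$ and $Z^{*n}$ are close, by means of [3] or [4]. Finally, it passes the coupling through a Lipschitz estimator.

However, only the *losses* at $Z^n$ and $Z^{*n}$ have to be close, and the loss is a single real number. We work with that number directly, through the inequality

$$
\mathbb E f(W,Z^n)\le n\epsilon_n+\ln \mathbb E\, e^{f(W,Z^{*n})}. \tag{1}
$$

Here $\epsilon_n\to0$ under the assumptions of [1], and $W$ is any variable that is conditionally independent of the outputs given the data. The code enters the right side only through $\epsilon_n$. All that remains is to choose $f$.

### Example: Independent Gaussian Reconstructions

Let $Y^n$ be standard normal, and let the target mean-squared error be $D_y\in(0,1)$. Pass the same $Y^n$ through the RD-achieving channel twice, independently. The two outputs are far apart: their mean-squared distance per coordinate is $2D_y(1-D_y)$. Nevertheless, a loss that is Lipschitz in the normalized Euclidean norm differs between them by only $O(n^{-1/2})$, with Gaussian tails.

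Inequality (1) lets us replace one of the two outputs by the output of the code. This adds only $O(\epsilon_n)$ to the mean-squared difference of the losses. Hence the Gaussian theorem holds with $Z^n$ and $Z^{*n}$ conditionally *independent*, and no coupling has to be constructed.

### Related Works

Weissman and Ordentlich [5] showed that empirical distributions of good codes approach the RD-achieving one. For finite alphabets, this gives the risk of symbol-by-symbol estimators without any condition on the output distribution. Song, Özgür and Weissman [6] use that result to find the loss of compression-based denoisers. Such statements do not directly address estimators that act on the whole block. Schieler and Cuff [7] and Kostina and Verdú [2] proved block-level convergence of the backward channel in normalized relative entropy. Kipnis and Reeves [8] treated random spherical codes by an explicit coupling.

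The work closest to ours in method is that of Polyanskiy and Verdú [9]. They combine the Donsker–Varadhan inequality [10] with concentration to study Lipschitz functions of the output of a good *channel* code. The link between exponential moments and transportation-cost inequalities goes back to Bobkov and Götze [11].

Our individual tools are classical as well. The convexity step is Csiszár's Pythagorean inequality [12], proved by a mixture identity as in Topsøe [13]. The exponential moments are due to Hoeffding [14] and to Maurey and Pisier [15]. We include their proofs, each of which takes a few lines.

### Contributions

The contribution is the shorter route, which rests on two observations.

1. The RD-achieving joint law is the information projection of the product of its own marginals onto the admissible channels. This replaces the Kostina–Verdú identity.
2. Exponential moments of the scalar loss suffice. This replaces Wasserstein distances and both transportation-cost inequalities.

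The complete proof consists of Propositions 1 and 2 and Appendices A–C. Beyond the basic properties of relative entropy and mutual information, it takes as known only the classical form of the RD-achieving channels in the two settings.

The proof needs neither uniqueness of the minimizer nor the absolute continuity assumption of [1]. In the discrete converse, it does not need the Lipschitz assumption either.

Two statements in [1] require a correction, and we give a counterexample for each. The Gaussian theorem needs some control on the size of the risks (Section V-B). A preliminary lemma, which our proof does not use, needs a different constant when $p>1$ (Section III-C).

### Paper Organization

Section II sets up the problem, and Section III presents the tools. Sections IV and V treat discrete and Gaussian data, respectively. Section VI concludes. The proofs of the main results are in the appendices.

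### Notation

Logarithms are natural and rates are in nats. We write $D(P\|Q)$ for relative entropy, $\|x\|_2$ for the Euclidean norm of a vector, $\|\Sigma\|$ for the operator norm of a matrix, and $[x]^+=\max\{x,0\}$.

## II. Problem Formulation

We use the setting of [1]. The signal $\theta$ takes values in a Polish space $(\Theta,\rho)$, the data $Y^n$ in $\mathcal Y^n$, and the compressed representation $Z^n$ in a Polish space $(\mathcal Z^n,\nu)$. Expectations include the prior on $\theta$. A fixed parameter corresponds to a point-mass prior.

### A. Compression Setup

A code of rate $R_n$ maps $Y^n$ to one of $e^{nR_n}$ messages and decodes the message to $Z^n$. The encoder and decoder may share randomness that is independent of $(\theta,Y^n)$. Conditioning on that randomness gives

$$
I(Y^n;Z^n)\le nR_n. \tag{2}
$$

Fix a distortion measure $d\ge0$ and a level $D_y$. A code, or any channel from $\mathcal Y^n$ to $\mathcal Z^n$, is *admissible* if $\mathbb E\,d(Y^n,Z^n)\le nD_y$.

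### B. Rate-Distortion Setup

Let $\mathcal R_n$ be the minimum of $I(Y^n;Z^n)$ over admissible channels, and let $R(D_y)=\inf_n\mathcal R_n/n$. Fix a minimizing channel and call its output $Z^{*n}$. We take $\theta$, $Z^n$ and $Z^{*n}$ to be conditionally independent given $Y^n$.

The theorems of [1] concern admissible codes with $R_n\to R(D_y)$, under three assumptions.

- **A-RD.** The minimizer is unique and meets the distortion constraint with equality.
- **A-C1.** $P_{Z^n|Y^n=y^n}\ll P_{Z^{*n}|Y^n=y^n}$ for almost every $y^n$.
- **A-C2.** $\frac1nD(P_{Z^n}\|P_{Z^{*n}})\to0$.

Our bounds are expressed through

$$
\epsilon_n\equiv R_n-R(D_y)+\frac1nD(P_{Z^n}\|P_{Z^{*n}})\ \ge 0. \tag{3}
$$

Under the hypotheses of [1], $\epsilon_n\to0$. We use only this fact and the existence of a minimizer.

### C. The Rate-Distortion Risk

For $p\ge1$, the CE risk and the RD risk of an estimator $\phi:\mathcal Z^n\to\Theta$ are

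$$
D^{\mathsf{CE}}_\phi\equiv\mathbb E\,\rho^p(\theta,\phi(Z^n)),\qquad D^*_\phi\equiv\mathbb E\,\rho^p(\theta,\phi(Z^{*n})).
$$

### D. Special Case I: Discrete Memoryless Setting

Here $\theta=\theta^n\in\Theta_1^n$, the pairs $(\theta_i,Y_i)$ are iid, $\mathcal Z$ is countable, and $d$ is a sum over coordinates. We take $p=1$ and

$$
\rho(\theta^n,\hat\theta^n)=\frac1n\sum_{i=1}^n\rho(\theta_i,\hat\theta_i),\qquad 0\le\rho\le B.
$$

The minimizer is the $n$-fold product of a single-letter minimizer [16, Ch. 10], so the triples $(\theta_i,Y_i,Z_i^*)$ are iid. Set

$$
b(z)\equiv\inf_{t\in\Theta_1}\mathbb E[\rho(\theta_1,t)\mid Z_1^*=z],\qquad D^*\equiv\mathbb E\,b(Z_1^*).
$$

Then $D^*$ is the Bayes RD risk, that is, the infimum of $D_\phi^*$ over $\phi$.

### E. Special Case II: Quadratic Gaussian Setting

Here $Y^n\sim\mathcal N(\mu^n,\Sigma_n)$ with $\Sigma_n$ positive definite, and the joint law of $(\theta,Y^n)$ is otherwise arbitrary. We take $p=2$, $d(y,z)=\|y-z\|_2^2$ and $\nu(z,z')=\|z-z'\|_2/\sqrt n$.

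The minimizer is given by reverse water-filling [16, Ch. 10]. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $\Sigma_n$, and let $\eta$ be the water level. In centered eigen-coordinates,

$$
Z_i^*=a_iY_i+\sqrt{\eta a_i}\,G_i,\qquad a_i=[1-\eta/\lambda_i]^+,
$$

where $G$ is standard normal and independent of $(\theta,Y^n)$. Since $\eta a_i\le\lambda_i/4$, we can write

$$
Z^{*n}=m(Y^n)+AG,\qquad \|A\|^2\le\|\Sigma_n\|/4, \tag{4}
$$

for a function $m$ and a matrix $A$, which may be singular.

## III. Change of Measure and Preliminary Results

### A. Two Exponential Moments

**Proposition 1** (Hoeffding [14]). *If $0\le X\le B$, then $\mathbb E\,e^{s(X-\mathbb EX)}\le e^{s^2B^2/8}$ for every real $s$.*

*Proof.* The logarithm of the left side and its first derivative vanish at $s=0$. Its second derivative is the variance of a distribution on $[0,B]$, and so is at most $B^2/4$. ∎

**Proposition 2** (Maurey and Pisier [15]). *Let $G,G'$ be independent standard normal vectors. Let $h$ be a real function that is $\kappa$-Lipschitz in the Euclidean norm, with $\kappa>0$. Then*

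$$
\mathbb E\exp\left\{\frac{(h(G)-h(G'))^2}{8\kappa^2}\right\}\le2.
$$

*Proof.* By scaling, take $\kappa=1$. By mollification and Fatou's lemma, take $h$ smooth. For each $t$, the vectors

$$
G_t=G\sin t+G'\cos t,\qquad \dot G_t=G\cos t-G'\sin t
$$

are independent and standard normal. Hence, given $G_t$, the variable $\xi_t=\langle\nabla h(G_t),\dot G_t\rangle$ is centered normal with variance at most one. Since $h(G)-h(G')=\int_0^{\pi/2}\xi_t\,dt$, Jensen's inequality bounds the expectation by

$$
\frac2\pi\int_0^{\pi/2}\mathbb E\,e^{\pi^2\xi_t^2/32}\,dt\le\left(1-\frac{\pi^2}{16}\right)^{-1/2}<2.\qquad∎
$$

### B. Change of Measure and the RD Risk

The next lemma holds for any source and any distortion measure. Its proof is in Appendix A.

**Lemma 1.** *Every admissible code satisfies*

$$
D(P_{Y^nZ^n}\|P_{Y^nZ^{*n}})\le n\epsilon_n. \tag{5}
$$

*Moreover, if $W\to Y^n\to Z^n$ and $W\to Y^n\to Z^{*n}$ are Markov chains, then (1) holds for every measurable $f$ that is bounded below.*

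In [1], the bound (5) is deduced from [2] under A-RD and A-C1. Here it comes from convexity alone. When $\epsilon_n$ is finite, absolute continuity is a consequence of (5) rather than a hypothesis.

### C. Relation to the Transportation-Cost Bound

This subsection is not used later. The preliminary lemma of [1, Sec. III-C] assumes that, for almost every $y^n$ and every distribution $S$ on $\mathcal Z^n$,

$$
W_p(S,P_{Z^{*n}|Y^n=y^n})\le\sqrt{2c(y^n)\,D(S\|P_{Z^{*n}|Y^n=y^n})}, \tag{6}
$$

where $W_p$ is the Wasserstein distance for $\nu$. For completeness, we record what (5) gives under this assumption. The proof is in Appendix D.

**Proposition 3.** *Assume (6). Let the code be admissible, and let $\phi$ be $L$-Lipschitz with finite CE and RD risks.*

*(i) For $1\le p\le2$, with $\bar c=\|c(Y^n)\|_{L^{p/(2-p)}}$,*

$$
\left|(D_\phi^{\mathsf{CE}})^{1/p}-(D_\phi^*)^{1/p}\right|\le L\sqrt{2\bar c\,n\epsilon_n}. \tag{7}
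$$

*(ii) For every $p>1$, the bound (7) can fail with $\bar c=\mathbb E\,c(Y^n)$, even under A-RD and A-C1.*

The lemma in [1] asserts (7) with $\bar c=\mathbb E\,c(Y^n)$ for all $p\ge1$. Part (i) agrees with it when $p=1$, and also when $c$ is constant and $p\le2$. These cases cover every application in [1].

## IV. Discrete Memoryless Setting

Applying Lemma 1 with $f$ linear in the loss gives the following result. The proof is in Appendix B.

**Theorem 1.** *In the discrete memoryless setting, every admissible code satisfies the following.*

*(i) For every $\phi:\mathcal Z\to\Theta_1$, applied coordinatewise,*

$$
\left|D_\phi^{\mathsf{CE}}-D_\phi^*\right|\le B\sqrt{\epsilon_n/2}.
$$

*(ii) For every $\phi_n:\mathcal Z^n\to\Theta_1^n$,*

$$
D_{\phi_n}^{\mathsf{CE}}\ge D^*-B\sqrt{\epsilon_n}.
$$

*In particular, suppose that $R_n\to R(D_y)$ and A-C2 holds. Then $D_\phi^{\mathsf{CE}}\to\mathbb E\,\rho(\theta_1,\phi(Z_1^*))$, and this limit is $D^*$ for the Bayes estimator. Furthermore, $\liminf_nD_{\phi_n}^{\mathsf{CE}}\ge D^*$ for every sequence $\{\phi_n\}$.*

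### A. Discussion

Theorem 1 contains both parts of the theorem of [1, Sec. IV]. There, part (ii) is restricted to estimators with uniformly bounded Lipschitz constants in the Hamming metric, because a coupling has to be passed through the estimator. Our argument conditions on $Z^{*n}$ instead. This makes the estimate a constant, so its regularity plays no role.

## V. Quadratic Gaussian Setting

Applying Lemma 1 with $f$ quadratic in the difference of two losses gives the following result. The proof is in Appendix C.

**Theorem 2.** *In the quadratic Gaussian setting, every admissible code and every $L$-Lipschitz $\phi:(\mathbb R^n,\nu)\to(\Theta,\rho)$ satisfy*

$$
\mathbb E\left[\big(\rho(\theta,\phi(Z^n))-\rho(\theta,\phi(Z^{*n}))\big)^2\right]\le2L^2\|\Sigma_n\|\left(\epsilon_n+\frac1n\right). \tag{8}
$$

*In particular, suppose that $R_n\to R(D_y)$, that A-C2 holds, and that $\limsup_n\|\Sigma_n\|<\infty$. Let $\{\phi_n\}$ have uniformly bounded Lipschitz constants and finite CE risks. Then*

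$$
\sqrt{D_{\phi_n}^{\mathsf{CE}}}-\sqrt{D_{\phi_n}^*}\to0. \tag{9}
$$

*If either sequence of risks is bounded, then also*

$$
D_{\phi_n}^{\mathsf{CE}}-D_{\phi_n}^*\to0. \tag{10}
$$

### A. Discussion

The theorem of [1, Sec. V] states (10) assuming only that each CE risk is finite. The proof given there establishes (9), and Section V-B shows that (10) can fail when the risks are unbounded. Apart from this correction, Theorem 2 contains that theorem. It also compares the losses themselves rather than only their expectations.

The term $1/n$ can be removed from the comparison of root risks by the standard tensor-power trick. Run $k$ independent copies of the system, with loss

$$
\Big(\frac1k\sum_{j=1}^k\rho^2(\theta^{(j)},\phi(z^{(j)}))\Big)^{1/2}.
$$

This loss is $L$-Lipschitz in the normalized norm on $\mathbb R^{nk}$. The two risks and $\|A\|$ are unchanged, and the relative entropy in (5) is at most $kn\epsilon_n$. The argument of Appendix C therefore applies with $1/(nk)$ in place of $1/n$. For finite risks, letting $k\to\infty$ gives

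$$
\left|\sqrt{D_\phi^{\mathsf{CE}}}-\sqrt{D_\phi^*}\right|\le L\sqrt{2\|\Sigma_n\|\,\epsilon_n}.
$$

This is the finite-blocklength bound that [1] obtains from Talagrand's inequality, with the same constant.

### B. Example: Unbounded Risks

Let $Y^n$ be standard normal and $D_y\in(0,1)$. Then $P_{Z^{*n}}=\mathcal N(0,(1-D_y)I_n)$ and $R(D_y)=\frac12\ln(1/D_y)$.

Draw $\lceil e^{nR}\rceil$ codewords independently from $P_{Z^{*n}}$, and output the one that makes the smallest angle with $Y^n$. The choice ignores the lengths of the codewords, so by symmetry the output has law exactly $P_{Z^{*n}}$. Its conditional law given $Y^n$ has a density, so A-C1 holds.

For fixed $R>0$, the cosine of the smallest angle tends in probability to $\sqrt{1-e^{-2R}}$ (see [17] and [8, Sec. I-B]). The distortion per coordinate therefore tends to

$$
2-D_y-2\sqrt{(1-D_y)(1-e^{-2R})},
$$

which is less than $D_y$ whenever $R>R(D_y)$. Letting $R$ decrease slowly to $R(D_y)$ gives codes with $R_n\to R(D_y)$ and distortion strictly below $nD_y$ for all large $n$.

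Now multiply the output by $1+\tau_n$, where $0<\tau_n\le1/n$ is small enough to preserve admissibility. Assumptions A-RD, A-C1 and A-C2 all hold. Take $\Theta=\mathbb R$, $\theta=0$ and the $1$-Lipschitz estimator $\phi_n(z)=1/\tau_n+\|z\|_2/\sqrt n$. With $V=\|Z^{*n}\|_2/\sqrt n$, both risks are finite, but

$$
D_{\phi_n}^{\mathsf{CE}}-D_{\phi_n}^*=\mathbb E\left[\Big(\frac1{\tau_n}+(1+\tau_n)V\Big)^2-\Big(\frac1{\tau_n}+V\Big)^2\right]\ge2\,\mathbb EV\to2\sqrt{1-D_y}>0.
$$

## VI. Conclusions

The equivalence of the CE and RD risks follows from two facts. Convexity places the joint law induced by an admissible code within relative entropy $n\epsilon_n$ of the RD-achieving law. Under the RD-achieving law, the loss has small exponential moments. The first fact holds for every source, so extending the equivalence to another model only requires a moment bound for its RD-achieving channel.

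## Appendix A: Proof of Lemma 1

We drop the superscripts $n$ and assume $\epsilon_n<\infty$, since otherwise there is nothing to prove. Put

$$
P=P_{YZ},\qquad P^*=P_{YZ^*},\qquad Q=P_Y\times P_{Z^*},\qquad P_t=tP+(1-t)P^*\quad(0<t<1).
$$

For any joint law $S$ with first marginal $P_Y$, the chain rule gives

$$
D(S\|Q)=I_S(Y;Z)+D(S_Z\|P_{Z^*}).
$$

Apply this to $P^*$, $P$ and $P_t$. Using (2) and (3) for $P$, and the admissibility of the mixture for $P_t$, we obtain

$$
D(P^*\|Q)=\mathcal R_n<\infty,\qquad D(P\|Q)\le\mathcal R_n+n\epsilon_n,\qquad D(P_t\|Q)\ge\mathcal R_n.
$$

Let $g$, $g^*$ and $g_t$ be the densities of $P$, $P^*$ and $P_t$ with respect to $Q$. Expanding the logarithms gives

$$
tD(P\|P_t)+(1-t)D(P^*\|P_t)=tD(P\|Q)+(1-t)D(P^*\|Q)-D(P_t\|Q)\le t\,n\epsilon_n.
$$

Hence $D(P\|P_t)\le n\epsilon_n$. This relative entropy is the $Q$-integral of the nonnegative function $g\ln(g/g_t)-g+g_t$. Letting $t\downarrow0$ and applying Fatou's lemma proves (5).

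Now let $r=dP/dP^*$. By the two Markov conditions, $r(y,z)$ is also the density of $P_{WYZ}$ with respect to $P_{WYZ^*}$. Jensen's inequality gives

$$
\mathbb Ef(W,Z)-D(P\|P^*)=\mathbb E\ln\frac{e^{f(W,Z)}}{r(Y,Z)}\le\ln\mathbb E\,\frac{e^{f(W,Z)}}{r(Y,Z)}\le\ln\mathbb E\,e^{f(W,Z^*)}.
$$

Together with (5), this proves (1). ∎

## Appendix B: Proof of Theorem 1

In both parts we apply (1) with $W=\theta^n$.

(i) For real $s$, let $f=s\sum_i\big(\rho(\theta_i,\phi(z_i))-D_\phi^*\big)$. At $z^n=Z^{*n}$, the terms are iid and centered, so Proposition 1 gives $\ln\mathbb Ee^f\le ns^2B^2/8$. With $\Delta=D_\phi^{\mathsf{CE}}-D_\phi^*$, inequality (1) yields

$$
s\Delta\le\epsilon_n+s^2B^2/8.
$$

Taking $s=4\Delta/B^2$ gives $\Delta^2\le B^2\epsilon_n/2$.

(ii) For $s>0$, let $f=s\sum_i\big(D^*-\rho(\theta_i,[\phi_n(z^n)]_i)\big)$. Given $Z^{*n}$, the estimate is fixed, the $\theta_i$ are independent, and the $i$th loss has mean at least $b(Z_i^*)$. Applying Proposition 1 conditionally,

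$$
\mathbb E\left[e^{f(\theta^n,Z^{*n})}\,\middle|\,Z^{*n}\right]\le\exp\Big\{s\sum_i\big(D^*-b(Z_i^*)\big)+\frac{ns^2B^2}8\Big\}.
$$

The $b(Z_i^*)$ are iid in $[0,B]$ with mean $D^*$. A second application of Proposition 1 therefore gives $\ln\mathbb Ee^{f(\theta^n,Z^{*n})}\le ns^2B^2/4$. With $\Delta=D^*-D_{\phi_n}^{\mathsf{CE}}$, inequality (1) yields

$$
s\Delta\le\epsilon_n+s^2B^2/4.
$$

If $\Delta>0$, taking $s=2\Delta/B^2$ gives $\Delta\le B\sqrt{\epsilon_n}$.

The limits follow because $\epsilon_n\to0$. ∎

## Appendix C: Proof of Theorem 2

We may assume $L>0$. Write $\ell(\theta,z)=\rho(\theta,\phi(z))$ and $\kappa^2=L^2\|\Sigma_n\|/(4n)$. Let $\tilde Z^n=m(Y^n)+AG'$ be a second output of the channel (4), with $G'$ independent of everything else. Take

$$
W=(\theta,\tilde Z^n),\qquad f(W,z)=\frac{\big(\ell(\theta,z)-\ell(\theta,\tilde Z^n)\big)^2}{8\kappa^2}.
$$

Given $(\theta,Y^n)$, the function $x\mapsto\ell(\theta,m(Y^n)+Ax)$ is $\kappa$-Lipschitz in the Euclidean norm, by (4) and the triangle inequality. Proposition 2 thus gives $\mathbb Ee^{f(W,Z^{*n})}\le2$, and (1) gives

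$$
\mathbb E\big(\ell(\theta,Z^n)-\ell(\theta,\tilde Z^n)\big)^2\le8\kappa^2(n\epsilon_n+\ln2)\le2L^2\|\Sigma_n\|\Big(\epsilon_n+\frac1n\Big).
$$

This is (8), because $(\theta,Z^n,\tilde Z^n)$ and $(\theta,Z^n,Z^{*n})$ have the same law.

The triangle inequality in $L^2$ now gives (9). When one sequence of risks is bounded, so is the other for large $n$. Multiplying (9) by the sum of the two root risks then gives (10). ∎

## Appendix D: Proof of Proposition 3

(i) Let $K(y)=D(P_{Z|Y=y}\|P_{Z^*|Y=y})$. By the chain rule and (5), $\mathbb EK(Y)\le n\epsilon_n$.

Let $u(\theta,y)$ and $u^*(\theta,y)$ be the $L^p$ norms of $z\mapsto\rho(\theta,\phi(z))$ under these two conditional laws. The triangle inequality under an arbitrary coupling, followed by (6), gives $|u-u^*|\le L\sqrt{2c(y)K(y)}$.

The two root risks are the $L^p$ norms of $u(\theta,Y)$ and $u^*(\theta,Y)$. By the inequalities of Minkowski and Hölder, they differ by at most

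$$
L\sqrt{2\,\|c(Y)K(Y)\|_{L^{p/2}}}\le L\sqrt{2\bar c\;\mathbb EK(Y)}.
$$

(ii) Take $n=1$ and an iid source. Let $\mathcal Y=\mathcal Z=\Theta$ consist of a circle of length one and $N$ isolated points. The metric $\nu=\rho$ is arc length on the circle, and it equals one for all other distinct pairs. Give each isolated point probability $1/(N+2)$, and spread the remaining mass $q=2/(N+2)$ uniformly on the circle.

Let $\theta=Y$, and let $\phi$ be the identity. Fix an irrational $\alpha\in(1/2,1)$, and set $d(y,z)=\mathbf 1\{\nu(y,z)>\alpha/2\}$ and $D_y=0$.

*The minimizer.* An admissible channel reproduces the isolated points exactly. On the circle, it confines $Y$ to the arc of length $\alpha$ centered at $Z$. Hence

$$
I(Y;Z)\ge\ln(N+2)-q\ln(2\alpha),
$$

with equality exactly when $Y$ is conditionally uniform on that arc. Since $\alpha$ is irrational, no Fourier coefficient of the uniform law on the arc vanishes. Equality therefore forces $Z$ to be uniform on the circle, and A-RD holds. Given a point $Y=y$ on the circle, $Z^*$ is uniform on the arc of length $\alpha$ centered at $y$.

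*The constant $c$.* Identify this arc with $[0,\alpha]$. Let $X$ have an absolutely continuous law $S$ on it, with distribution function $F$. Then $\alpha F(X)$ is uniform, and $|X-\alpha F(X)|$ is at most the total variation distance from $S$ to the uniform law. By Pinsker's inequality, (6) holds on the circle with $c=1/4$. At the isolated points it holds with any positive constant, and we choose $c=q$. Thus $\mathbb E\,c(Y)\le2q$.

*The code.* Use $N+2$ codewords: the isolated points and a uniformly random antipodal pair on the circle. Encode to the nearest codeword. Given a point $Y=y$ on the circle, $Z$ is uniform on the arc of length $1/2$ centered at $y$. The code is admissible, A-C1 holds, $P_Z=P_{Z^*}$, and $\epsilon_1=q\ln(2\alpha)$.

The left side of (7) equals

$$
\Big(\frac q{p+1}\Big)^{1/p}\Big(\frac\alpha2-\frac14\Big).
$$

With $\bar c=\mathbb E\,c(Y)$, the right side is at most $2q\sqrt{\ln(2\alpha)}$. For $p>1$, the inequality fails once $N$ is large enough. ∎
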